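\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}

\begin{document}
\title{Noise Stability on the Hypercube: A Short Proof for Order $7/8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Starting from the asymmetric Hellinger kernel bounds of OpenAI, Yu proved that
dictators minimize $\E(T_\rho f)^\alpha$ among balanced Boolean functions for
$7/8\le\alpha<1$, and deduced the Li--M\'edard conjecture. We give a short proof
of this theorem, with its equality cases, from the same hypothesis. For
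$\rho^2\le1/3$ we use a single differential inequality in $\rho$, which follows
from Parseval's identity and Descartes' rule of signs. For $\rho^2\ge1/3$ we use
a second-order Taylor formula in the Hellinger variable. The argument needs no
hypercontractivity, no estimate of the first Fourier level, and no computer
algebra.
\end{abstract}

\section{Introduction}
Fix $0\le\rho\le1$, and put $p=(1-\rho)/2$ and $\bar p=1-p$. Let $X$ be a uniform
point of $\{-1,1\}^n$, and let $Y$ be the output of a binary symmetric channel
with input $X$ and crossover probability $p$. The noise operator is
$T_\rho f(x)=\E[f(Y)\mid X=x]$. The \emph{$\alpha$-stability} of
$f:\{-1,1\}^n\to\{0,1\}$ is $\E(T_\rho f)^\alpha$, and $f$ is \emph{balanced} when
$\E f=1/2$. The simplest balanced functions are the \emph{dictators}
$(1\pm x_i)/2$, whose $\alpha$-stability is
\[
 M_\alpha(\rho)=\frac{p^\alpha+\bar p^{\,\alpha}}2 .
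\]
Two conjectures assert that this value is extremal.

\begin{conjecture}[Yu \cite{YuLocal}]\label{conj:Yu}
If $f$ is balanced and $1/2\le\alpha<1$, then
$\E(T_\rho f)^\alpha\ge M_\alpha(\rho)$.
\end{conjecture}

\begin{conjecture}[Li and M\'edard \cite{LM}]\label{conj:LM}
If $f$ is balanced and $1<\alpha<2$, then
$\E(T_\rho f)^\alpha\le M_\alpha(\rho)$.
\end{conjecture}

\subsection{Main result and proof strategy}
We give a new proof of the main theorem of \cite{Yu}.

\begin{theorem}[$7/8$-stability, Yu \cite{Yu}]\label{thm:main}
Assume Proposition~\ref{prop:input}. Let $f:\{-1,1\}^n\to\{0,1\}$ be balanced and
let $0\le\rho\le1$. Then
\begin{equation}\label{eq:main}
 \E(T_\rho f)^\alpha\ge M_\alpha(\rho)\qquad(7/8\le\alpha<1),
\end{equation}
and for $0<\rho<1$ the dictators are exactly the cases of equality. Moreover,
Conjecture~\ref{conj:LM} is true, and
\begin{equation}\label{eq:shannon}
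 \E[T_\rho f\log T_\rho f]\le\frac{p\log p+\bar p\log\bar p}2 .
\end{equation}
\end{theorem}

Proposition~\ref{prop:input} is a result of OpenAI \cite{OpenAI}, proved there with
the help of exact arithmetic certificates. It is the stated hypothesis of the
theorem in \cite{Yu}, and we too take it as given. Beyond it we use only basic
Fourier analysis and the rule of signs. Nothing proved in \cite{Yu} is assumed.

The main case is $\alpha=7/8$, which we divide at the correlation
\[
 \rho_*=1/\sqrt3 .
\]
Below $\rho_*$ we show that the gap $\Delta(\rho)$ between $f$ and a dictator
satisfies a linear differential inequality. Its sign therefore propagates from
$\rho_*$ to all smaller correlations. This one step replaces the whole
low-correlation part of \cite{Yu}: the reverse hypercontractive estimate near
dictators with its fourteen-term Taylor expansion, the first-level bound from
tenth moments, and the tabulated scalar majorants. That part of \cite{Yu} does not
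depend on Proposition~\ref{prop:input}, whereas we need the proposition for the
initial condition at $\rho_*$. For Theorem~\ref{thm:main} this makes no
difference.

Above $\rho_*$ we keep Yu's double-contact minorant but verify it differently. We
expand the even and odd parts of the power function to second order in the
Hellinger variable. The Hellinger kernels then enter only through their tangent
lines, and the positivity certificates of degrees $10$, $15$ and $24$ in \cite{Yu}
give way to a few evaluations at the ends of three intervals.

\subsection{Motivations and related works}
Courtade and Kumar \cite{CK} conjectured that $I(f(Y);X)$ is largest for a
dictator. The balanced case follows by adding \eqref{eq:shannon} for $f$ and for
$1-f$. Several proofs of the full conjecture appeared in 2026
\cite{Chen,KT,MB,KS}, and the stronger Hellinger conjecture of Anantharam et al.\
\cite{ABCJN} was proved in \cite{OpenAI}. The symmetrized form of
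Conjecture~\ref{conj:Yu} has since been proved by Chen, Watanabe and Yu \cite{CWY}
and by Javanmard, Mirrokni and Woodruff \cite{JMW}. All these theorems concern
functionals invariant under $f\mapsto1-f$. For the one-sided
Theorem~\ref{thm:main}, the only earlier proof we know is that of \cite{Yu}.

Differentiating along the noise semigroup was proposed for the Courtade--Kumar
problem by Chen, Gohari and Nair \cite{CGN}. Semigroup energy estimates are used
for symmetric functionals in \cite{OpenAI,CWY,JMW}, and we take the plan of
continuing downward from a known correlation from \cite{CWY,JMW}. Our contribution
in that range is the one-sided differential inequality and its elementary proof.
Coordinate sorting goes back to \cite{CK}. The passage to larger exponents, and
the use of the rule of signs for it, follow Barnes and \"Ozg\"ur \cite{BO} and Yu
\cite{YuLocal}. We include proofs of both steps.

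\paragraph{Organization.}
Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:low} proves the
differential inequality, Section~\ref{sec:high} treats $\rho\ge\rho_*$, and
Section~\ref{sec:completion} deduces the theorem. Three calculus lemmas are proved
in the appendices.

\section{Notation and preliminary facts}\label{sec:prelim}
Unless stated otherwise, $f$ is balanced and $0<\rho<1$. We write
\[
 g=2f-1,\qquad U=T_\rho g,\qquad s=\sqrt{1-\rho^2}.
\]
Then $\E U=0$, and $|U|<1$ because the noise kernel is strictly positive. Let $g_j$
be the degree-$j$ part of the Fourier expansion of $g$, and let $W_j=\E g_j^2$. By
Parseval's identity \cite{ODonnell},
\begin{equation}\label{eq:parseval}
 U=\sum_{j\ge1}\rho^jg_j,\qquad \sum_{j\ge1}W_j=1,\qquad
 \E U^2=\sum_{j\ge1}\rho^{2j}W_j\le\rho^2 .
\end{equation}
Only dictators attain the last bound. Indeed, equality forces $g=\sum_ia_ix_i$, and
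then $\sum_i|a_i|=\max g=1=\sum_ia_i^2$.

Let $x^i$ be $x$ with its $i$th sign reversed, and put
$NU(x)=\frac12\sum_i(U(x)-U(x^i))$. Then
$NU=\sum_jj\rho^jg_j=\rho\,\partial_\rho U$. For every nondecreasing $\phi$,
\begin{equation}\label{eq:energy}
 \E[\phi(U)\,NU]=\frac14\sum_i
 \E\big[(\phi(U(X))-\phi(U(X^i)))\,(U(X)-U(X^i))\big]\ge0 .
\end{equation}

\paragraph{The gap.}
Set $\Phi(u)=-\frac{64}7(1+u)^{7/8}$, so that $\Phi''(u)=(1+u)^{-9/8}$, and define
\[
 \Delta(\rho)=\E\Phi(U)-\frac{\Phi(\rho)+\Phi(-\rho)}2 .
\]
The case $\alpha=7/8$ of \eqref{eq:main} says that $\Delta(\rho)\le0$. Write
$\av F=\frac1{2\rho}\int_{-\rho}^\rho F(u)\,du$. Both ranges of correlation are
governed by the positive numbers
\[
 c=\av{\Phi''},\qquad \xi=\frac{\rho^2c}{\av{-u\Phi''}} .
\]

\begin{lemma}[Lower bound for $\xi$]\label{lem:xi}
We have $\xi\ge1+\gamma s$ with $\gamma=5/3$. One may take $\gamma=1.7$ if
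$s\le0.82$, and $\gamma=1.9$ if $s\le0.3$.
\end{lemma}
See Appendix~\ref{app:xi} for the proof.

\paragraph{The rule of signs.}
We use Descartes' rule in Laguerre's form \cite{Jameson}. Let
$\beta_1<\dots<\beta_l$ be real. The number of zeros of a nonzero sum
$\sum_ia_iv^{\beta_i}$ on $v>0$, counted with multiplicity, is at most the number
of sign changes in $a_1,\dots,a_l$. In particular it is at most $l-1$.

\paragraph{Coordinate sorting.}
Let $g_+,g_-$ be the sections of $g$ in coordinate $i$. Then $U=A+\rho x_iB$, where
$A=T_\rho(g_++g_-)/2$ and $B=T_\rho(g_+-g_-)/2$. Replace the sections by their
pointwise maximum and minimum. This preserves $A$, the balance, and monotonicity in
any other coordinate, and it changes $B$ into $T_\rho|g_+-g_-|/2\ge|B|$. This
inequality is strict when $g_+-g_-$ takes both signs, and then $\E\Phi(U)$ strictly
increases, by strict convexity. Otherwise the step either does nothing or reverses
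$x_i$. After $n$ steps we reach an increasing balanced function $g^\uparrow$. Either
its gap is strictly larger than that of $g$, or it is $g$ with some coordinates
reversed.

\paragraph{Asymmetric Hellinger kernel bounds.}
For each row of Table~\ref{tab:kernels} and $0\le h\le1$, put
\[
 \lambda(h)=l_0-l_1h+l_2h^2,\qquad D(h)=1+h\lambda(h),\qquad m(h)=\frac h{D(h)} .
\]

\begin{table}[htbp]
\centering
\caption{The three kernels of \cite{OpenAI}. The decimals are exact.}
\label{tab:kernels}
\begin{tabular}{@{}ccccc@{}}\toprule
Row & Band for $s$ & $l_0$ & $l_1$ & $l_2$\\\midrule
1 & $(0,0.16]$ & $0.94$ & $0.44$ & $0.3$\\
2 & $[0.16,0.3]$ & $0.886$ & $0.398$ & $0.25$\\
3 & $[0.3,0.84]$ & $0.842$ & $0.335$ & $0.18$\\\bottomrule
\end{tabular}
\end{table}

\begin{proposition}[Kernel bounds \cite{OpenAI}]\label{prop:input}
Let $f$ be increasing and balanced, and let $s$ lie in the band of the chosen row.
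Then, with $H=\sqrt{1-U^2}$,
\[
 \E[H+U\,m(H)]\ge s .
\]
\end{proposition}
This is the balanced case of \cite[Proposition~3.5]{OpenAI}, in the form assumed in
\cite{Yu}. The function $-g(-x)$ is also increasing and balanced, and its noisy
version has the law of $-U$. Applying the proposition to both functions gives
\begin{equation}\label{eq:input}
 \big|\E[U\,m(H)]\big|\le\E H-s\qquad\text{for increasing balanced } f .
\end{equation}

\section{The low-correlation range}\label{sec:low}
In this section $0<\rho\le\rho_*$. Thus $s^2\ge2/3$, and $\xi\ge1+5s/3>2$ by
Lemma~\ref{lem:xi}. Put
\[
 k=\frac{9\xi-7}{8s^2}>0,\qquad
 a=\frac{9\xi-16+7\rho^2/\xi}{16}>\frac18,\qquad
 \eta=c\Big(\frac12+3a\Big).
\]
For a function $F$, let $F^\circ$ be $F$ minus the affine function that agrees with
it at $\pm\rho$. Since $\E U=0$, we have $\Delta=\E\Phi^\circ(U)$. Define
\[
 r=-(\Phi')^\circ,\qquad
 \Theta(u)=\Big(k+\frac78\Big)\Phi^\circ(u)-c\Big(1+\frac a{s^2}\Big)(u^2-\rho^2).
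\]
Then $\Phi'(u)=cu-r(u)+\text{const}$. The function $r$ is convex, vanishes at
$\pm\rho$, and tends to $+\infty$ at $-1$.

\subsection{A pointwise inequality with two double contacts}

\begin{lemma}[Pointwise bound]\label{lem:pointwise}
There is a function $\hat r$ on $(-1,1)$ such that $\hat r-r$ is nondecreasing and
\begin{equation}\label{eq:pointwise}
 -u\,\hat r(u)-\frac{\hat r(u)^2}{4\eta}\ge\Theta(u)\qquad(-1<u<1).
\end{equation}
\end{lemma}

\begin{proof}
\emph{The contacts.} From $(1+u)\Phi'=\frac78\Phi$ we obtain
\begin{equation}\label{eq:euler}
 (1+u)\,r=c(u^2-\rho^2)-\tfrac78\Phi^\circ,
\end{equation}
because the difference of the two sides is affine and vanishes at $\pm\rho$. Hence
\[
 C:=-ur-\Theta=r-k\Phi^\circ+\frac{ca}{s^2}(u^2-\rho^2).
\]
We have $r''=-\Phi'''$ and $(1+u)r''=\frac98\Phi''$. Write
$s^2=(1-u^2)-(\rho^2-u^2)$ and integrate the second term by parts to get
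\[
 s^2\av{r''}=\tfrac98\av{(1-u)\Phi''}+2\av{u\Phi''}
 =\frac c8\Big(9-\frac{7\rho^2}\xi\Big).
\]
By the definitions of $k$ and $a$, it follows that
\[
 \av{r''}=kc-\frac{2ca}{s^2},\qquad
 \av{ur''}=\tfrac98c-\av{r''}=k\av{u\Phi''}.
\]
In other words, $\av{C''}=\av{uC''}=0$. As $C(\pm\rho)=0$, these equations give
$C'(\pm\rho)=0$.

\emph{The left endpoint.} Letting $u\downarrow-1$ in \eqref{eq:euler} gives
$\Phi^\circ(-1)=\frac87cs^2$. So $\Theta(-1)=c(\frac97\xi-1-a)$, and
\[
 \frac{\eta-\Theta(-1)}c=\frac{27}{28}\,\xi+\frac{7\rho^2}{4\xi}-\frac52
 \ge\frac{(3s-1)(13s-9)}{14(3+5s)}>0 .
\]
Here the middle expression increases with $\xi\ge2$, and we substituted
$\xi=1+5s/3$. The quotient $\Phi^\circ(u)/(u^2-\rho^2)$ is the second divided
difference of $\Phi$ at $-\rho,\rho,u$. It decreases in $u$, since $\Phi'''<0$.
Therefore
\begin{equation}\label{eq:left}
 \Theta(u)\le\frac{u^2-\rho^2}{s^2}\,\Theta(-1)
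 <\frac{u^2-\rho^2}{s^2}\,\eta\le\eta u^2\qquad(-1<u<-\rho).
\end{equation}

\emph{Truncation.} The convex function $r(u)+2\eta u$ tends to $+\infty$ at $-1$ and
is negative at $-\rho$. It thus has a zero $u_0\in(-1,-\rho)$ and decreases on
$(-1,u_0]$. Set $\hat r(u)=-2\eta u$ for $u\le u_0$ and $\hat r(u)=r(u)$ for
$u\ge u_0$. Then $\hat r-r$ is nondecreasing. For $u\le u_0$ the left side of
\eqref{eq:pointwise} equals $\eta u^2$, so the inequality holds strictly by
\eqref{eq:left}.

For $u\ge u_0$ we must show that $C-r^2/(4\eta)\ge0$. In the variable $v=1+u$, this
function is a linear combination of
\[
 v^{-1/4},\quad v^{-1/8},\quad 1,\quad v^{7/8},\quad v,\quad v^2,
\]
so it has at most five zeros, counted with multiplicity. It tends to $-\infty$ at
$-1$ and is positive at $u_0$, which places a zero in $(-1,u_0)$. The double zeros
at $\pm\rho$ are the other four. Hence it cannot change sign to the right of $u_0$.
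\end{proof}

\subsection{Continuation along the noise semigroup}

\begin{proposition}[Downward continuation]\label{prop:low}
For every balanced $f$,
\begin{equation}\label{eq:ode}
 \rho\,\Delta'(\rho)\ge\big(k+\tfrac78\big)\Delta(\rho)\qquad(0<\rho\le\rho_*).
\end{equation}
Consequently, if $\Delta(\rho_*)<0$, then $\Delta(\rho)<0$ for all
$0<\rho\le\rho_*$.
\end{proposition}

\begin{proof}
Put $R=NU-U=\sum_{j\ge1}j\rho^{j+1}g_{j+1}$. Since $\E NU=0$,
\[
 \rho\Delta'=\E[\Phi'(U)\,NU]-c\rho^2
 =c\,\E[U\,NU]-c\rho^2-\E[r(U)\,NU].
\]
By \eqref{eq:energy} with $\phi=\hat r-r$, replacing $r$ by $\hat r$ does not
increase the right side. By the arithmetic--geometric mean inequality and
Lemma~\ref{lem:pointwise},
\[
 -\hat r(U)\,NU=-U\hat r(U)-\hat r(U)R\ge\Theta(U)-\eta R^2 .
\]
Taking expectations, we obtain
\[
 \rho\Delta'-\big(k+\tfrac78\big)\Delta
 \ge c\,\E[UR]-\eta\,\E R^2+\frac{ca}{s^2}(\rho^2-\E U^2)
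 =c\sum_{j\ge1}\omega_j\,\rho^{2j+2}W_{j+1},
\]
where Parseval's identity and $\rho^{-2}\ge3$ give
\[
 \omega_j=j-\Big(\frac12+3a\Big)j^2+a\sum_{i=1}^j\rho^{-2i}
 \ge a\Big(\sum_{i=1}^j3^i-3j^2\Big)-\frac{j(j-2)}2 .
\]
The last expression is $1/2$ for $j=1$ and $0$ for $j=2$. For $j\ge3$, induction
gives $\sum_{i=1}^j3^i-3j^2\ge4j(j-2)$, with equality at $j=3$. Since $a>1/8$, every
$\omega_j$ is nonnegative, and \eqref{eq:ode} follows.

The coefficient $k=k(\rho)$ is continuous. By \eqref{eq:ode}, the function
$\Delta(\rho)\exp\int_\rho^{\rho_*}(k(t)+\frac78)\,\frac{dt}t$ is nondecreasing on
$(0,\rho_*]$. This gives the second assertion.
\end{proof}

\section{Transfer from the Hellinger kernels}\label{sec:high}
Now let $\rho_*\le\rho<1$, so that $s\le\sqrt{2/3}<0.82$. Fix a row of
Table~\ref{tab:kernels} whose band contains $s$.

\subsection{Even and odd parts}
Splitting $-\Phi$ into its even and odd parts defines smooth functions $P,Q$ on
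$(0,1]$ with
\[
 -\Phi(u)=P(h)-u\,Q(h),\qquad h=\sqrt{1-u^2}.
\]
We write Taylor's formula at $s$ as
\[
 F(h)=F(s)+F'(s)(h-s)+\tfrac12(h-s)^2\widetilde F(h),\qquad
 \widetilde F(h)=2\int_0^1(1-t)F''(s+t(h-s))\,dt .
\]
Thus $\widetilde F(h)$ is the average of $F''$ under a probability measure of mean
$(2s+h)/3$.

\begin{lemma}[The power function]\label{lem:PQ}
For $0<h\le1$,
\[
 P''(h)>\tfrac15,\qquad Q''(h)\ge-\tfrac18,\qquad P''(h)-Q''(h)\ge0.81-0.513h .
\]
Also $P'(s)=sc$, $Q'(s)=sc/\xi$ and $2Q'(s)\le1-s/4$. If $s\le0.16$, then
$2Q'(s)\le0.8$.
\end{lemma}

\begin{lemma}[The kernels]\label{lem:kernels}
Put $\beta=0.81-0.342s$. Then $m'(s)\ge1/\xi$ and $2Q'(s)D'(s)\le\beta$. Moreover,
\[
 0\le-\frac{\widetilde m(h)}{2m'(s)}\le\frac{D'(s)+0.23h}{1+0.68h}\qquad(0<h\le1).
\]
\end{lemma}
The proofs are in Appendices~\ref{app:PQ} and~\ref{app:kernels}.

\subsection{The minorant}
Set $d=Q'(s)/m'(s)$. The two lemmas give
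\begin{equation}\label{eq:d}
 0<d\le\xi\,Q'(s)=P'(s).
\end{equation}

\begin{proposition}[Double-contact minorant]\label{prop:minorant}
For $-1<u<1$ and $h=\sqrt{1-u^2}$,
\[
 -\Phi(u)\ge P(s)-u\,Q(s)+P'(s)(h-s)-d\,u\,\big(m(h)-m(s)\big),
\]
and the inequality is strict unless $u=\pm\rho$.
\end{proposition}

\begin{proof}
By the choice of $d$, the left side minus the right side is $\frac12(h-s)^2Z$, where
\[
 Z=\widetilde P(h)-u\big(\widetilde Q(h)+\Lambda\big),\qquad
 \Lambda=-d\,\widetilde m(h)\ge0 .
\]
If $u\le0$, then $Z>\frac15-\frac18>0$. Let $u>0$. Then $1-u\ge uh^2/2$, so
Lemma~\ref{lem:PQ} gives
\[
 Z=(1-u)\widetilde P+u\big(\widetilde P-\widetilde Q-\Lambda\big)
 >u\,\big(\beta-0.171h+0.1h^2-\Lambda\big).
\]
By the two lemmas, $(1+0.68h)\Lambda\le\beta+0.23(1-s/4)h$. Multiplying out, we get
\[
 (1+0.68h)\,Z>uh\,\big(0.149-0.176s-0.017h+0.068h^2\big).
\]
This is positive, because $0.149-0.176s>0.004$ and $0.017h-0.068h^2<0.002$.
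\end{proof}

\begin{proposition}[Order $7/8$ at high correlations]\label{prop:high}
Assume Proposition~\ref{prop:input}. If $f$ is balanced and is not a dictator, then
$\Delta(\rho)<0$ for $\rho_*\le\rho<1$.
\end{proposition}

\begin{proof}
Suppose first that $f$ is increasing. We have $P(s)=-(\Phi(\rho)+\Phi(-\rho))/2$ and
$\E U=0$. Averaging Proposition~\ref{prop:minorant}, and then using \eqref{eq:input}
and \eqref{eq:d}, gives
\[
 -\Delta(\rho)\ge P'(s)(\E H-s)-d\,\E[U\,m(H)]\ge0 .
\]
If $\Delta(\rho)=0$, then $U^2=\rho^2$ everywhere, so $f$ is a dictator by the
equality case of \eqref{eq:parseval}.

For general $f$, pass to $g^\uparrow$. Either the gap of $g$ is strictly below the
nonpositive gap of $g^\uparrow$, or $g^\uparrow$ is $g$ with some coordinates
reversed. In the second case $g^\uparrow$ is not a dictator, and the two gaps are
equal and negative.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

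\begin{proof}[Proof of Theorem~\ref{thm:main}]
All the inequalities are equalities if $f$ is a dictator or $\rho\in\{0,1\}$.
Exclude these cases, and put
\[
 \delta_\alpha=\E(T_\rho f)^\alpha-M_\alpha(\rho).
\]
Propositions~\ref{prop:high} and~\ref{prop:low} give $\delta_{7/8}>0$. Also
$\delta_0=\delta_1=0$, and $\delta_2\le0$ by \eqref{eq:parseval}.

Let $7/8<\alpha<2$ with $\alpha\ne1$. By linear algebra, some nonzero function
\[
 F(t)=e_0+e_{7/8}t^{7/8}+e_\alpha t^\alpha+e_1t+e_2t^2
\]
has double zeros at $p$ and $\bar p$. By the rule of signs these are all its
positive zeros, and its five coefficients alternate strictly when ordered by
exponent. Normalize so that $e_2>0$. Then $F\ge0$ on $(0,\infty)$, $e_{7/8}<0$, and
$e_\alpha$ has the sign of $1-\alpha$. From
\[
 0\le\E F(T_\rho f)-\frac{F(p)+F(\bar p)}2
 =e_{7/8}\delta_{7/8}+e_\alpha\delta_\alpha+e_2\delta_2
\]
we conclude that $(1-\alpha)\delta_\alpha>0$. This proves \eqref{eq:main}, its
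equality cases, and Conjecture~\ref{conj:LM}. Finally, \eqref{eq:shannon} is the
limit of $\delta_\alpha/(\alpha-1)\le0$ as $\alpha\to1$.
\end{proof}

\appendix
\section*{Appendices}

\section{Proof of Lemma \ref{lem:xi}}\label{app:xi}
Write $\rho=\tanh y$, so that $s=1/\cosh y$ and $1\pm\rho=se^{\pm y}$. Direct
integration gives
\[
 c=\frac8\rho\,s^{-1/8}\sinh\frac y8,\qquad
 \av{(1+u)^{-1/8}}=\frac{\tau-1}7\,c,\qquad
 \tau:=\frac{\tanh y}{\tanh(y/8)} .
\]
Since $\av{-u\Phi''}=c-\av{(1+u)^{-1/8}}$, we get $\xi=7\rho^2/(8-\tau)$. Now
$\tanh y/\tanh(y/2)=1+1/\cosh y$, and $\cosh(y/i)-1\le(\cosh y-1)/i^2$ for $i=2,4$.
Hence
\[
 \tau\ge(1+s)\,\frac{1+7s}{1+3s}\,\frac{1+31s}{1+15s}
 =8-\frac{7(1-s)(1+16s+31s^2)}{(1+3s)(1+15s)},
\]
and therefore
\[
 \xi\ge1+s\,\frac{3+32s+45s^2}{1+16s+31s^2}.
\]
The last fraction decreases in $s$, since $3>32/16>45/31$. It exceeds $1.9$ at
$s=0.3$, exceeds $1.7$ at $s=0.82$, and equals $5/3$ at $s=1$. \qed

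\section{Proof of Lemma \ref{lem:PQ}}\label{app:PQ}
Put $z=1-h^2$, $b_0=1$ and $b_{j+1}=b_j\frac{(2j+9/8)(2j+17/8)}{(2j+2)(2j+3)}$. The
binomial series of $\Phi''$ gives
\[
 P'(h)=h\sum_{j\ge0}b_jz^j,\qquad
 Q'(h)=h\sum_{j\ge0}\frac{2j+9/8}{2j+3}\,b_jz^j .
\]
At $z=\rho^2$ the two sums are $\av{\Phi''}$ and $\av{-u\Phi''}/\rho^2$. Thus
$P'(s)=sc$ and $Q'(s)=sc/\xi$. The derivative of $h\sum_j a_jz^j$ in $h$ is
$\sum_j[(2j+1)a_j-(2j+2)a_{j+1}]z^j$. So $P''=\sum_j\mu_jz^j$ and
$P''-Q''=\sum_j\nu_jz^j$, with the positive coefficients
\[
 \mu_j=\frac{96j+39}{64(2j+3)}\,b_j,\qquad
 \nu_j=\frac{15(352j+167)}{512(2j+3)(2j+5)}\,b_j .
\]
Rounded down to four places, the first ones are
\[
 (\mu_0,\mu_1,\mu_2)=(.2031,\ .1680,\ .1324),\qquad
 (\nu_0,\nu_1,\nu_2,\nu_3)=(.3261,\ .1730,\ .1040,\ .0694).
\]
In particular $P''>1/5$. The ratio $\nu_j/\mu_j$ decreases in $j$, so $\mu_j>\nu_j$
for all $j\ge2$, and
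\[
 Q''\ge-0.124-0.006z+0.028z^2>-\tfrac18 .
\]
As $Q'(1)=3/8$, integration gives $2Q'(s)\le1-s/4$.

Next,
\[
 \frac{\nu_{j+1}}{\nu_j}
 =\frac{(2j+9/8)(2j+17/8)}{(2j+2)(2j+7)}\cdot\frac{352j+519}{352j+167}
 \ge\frac{2j+1}{2j+7}\cdot\frac{2j+3}{2j+1},
\]
which exceeds $2/3$ for $j\ge3$. With the values of $\nu_2$ and $\nu_3$, this gives
$\nu_j\ge0.104\,(2/3)^{j-2}$ for all $j\ge2$. Summing the geometric series,
\[
 P''-Q''\ge0.326+0.173z+\frac{0.104z^2}{1-2z/3}
 =0.092+0.017z+\frac{0.702}{1+2h^2}\ge0.81-0.513h .
\]
In the last step we used $z\ge1-h$ and $(1+2h^2)^{-1}\ge1-h/\sqrt2$.

Finally let $s\le0.16$. Jensen's inequality gives $\av{(1+u)^{-1/8}}\ge1$, so
$\rho^2Q'(s)\le s(c-1)$. Also $\rho c=4(1-\rho)^{-1/8}-4(1+\rho)^{-1/8}$, where
$1-\rho\ge s^2/2$ and $0.98<\rho<1$. Hence $\rho^3Q'(s)\le4.4s^{3/4}-4.6s$. The right
side increases on $[0,0.16]$ and is below $0.38$ at $0.16$. Since $\rho^3>0.96$, we
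get $Q'(s)<0.4$. \qed

\section{Proof of Lemma \ref{lem:kernels}}\label{app:kernels}
We cut the third band at $0.82$. In each row, for $s$ in the band and $0\le h\le1$,
\begin{equation}\label{eq:crude}
 \lambda(h)\ge l_0-\frac{l_1^2}{4l_2}>0.68,\qquad
 D'(s)\ge l_0-\frac{l_1^2}{3l_2}>0.63,\qquad 1\le w\le1.3,
\end{equation}
where $w=D(s)-sD'(s)=1+s^2(l_1-2l_2s)$. Take $\gamma=1.9$ in rows 1 and 2, and
$\gamma=1.7$ in row 3. Define
\[
 \psi(s)=\lambda(s)^2-3l_1+(4l_2-\gamma l_1)s+2\gamma l_2s^2 .
\]
As functions of $s$, both $\psi$ and $D'$ are convex, and $\beta/(1-s/4)$ is
concave. So we only need their values at the ends of the bands:
\begin{center}
\begin{tabular}{@{}lrrrrrr@{}}\toprule
 & \multicolumn{2}{c}{Row 1} & \multicolumn{2}{c}{Row 2}
 & \multicolumn{2}{c}{Row 3}\\
$s$ & $0$ & $0.16$ & $0.16$ & $0.3$ & $0.3$ & $0.82$\\\midrule
$\psi(s)\le$ & $-0.43$ & $-0.46$ & $-0.44$ & $-0.41$ & $-0.33$ & $0.004$\\
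$D'(s)\le$ & $0.94$ & $0.83$ & $0.78$ & $0.72$ & $0.69$ & $0.66$\\
$\beta/(1-s/4)\ge$ & & & $0.78$ & $0.76$ & $0.76$ & $0.66$\\\bottomrule
\end{tabular}
\end{center}

We have $m'(s)=w/D(s)^2$ and
\[
 (1+\gamma s)w-D(s)^2=s\big(\gamma-2l_0-s\psi(s)\big)>0,
\]
because $\gamma-2l_0\ge0.016$. By Lemma~\ref{lem:xi}, $m'(s)\ge1/\xi$.

In rows 2 and 3, Lemma~\ref{lem:PQ} and the table give
$2Q'(s)D'(s)\le(1-s/4)D'(s)\le\beta$. In row 1 they give
$2Q'(s)D'(s)\le0.8\cdot0.94<0.755<\beta$.

For the last assertion put $\kappa=D'(s)/w$. The tangent to $m$ at $s$ is
$h\mapsto m'(s)(h+s^2\kappa)$. Hence the quartic $(h+s^2\kappa)D(h)-h/m'(s)$ is
divisible by $(h-s)^2$. Comparing the coefficients of $1$, $h^3$ and $h^4$
identifies the quotient, and we get
\[
 -\frac{\widetilde m(h)}{2m'(s)}=\frac{\kappa+\theta h}{D(h)},\qquad
 \theta=l_2(h+2s+s^2\kappa)-l_1 .
\]
By \eqref{eq:crude}, $l_1<0.63/1.3<\kappa\le D'(s)$, so the numerator is positive.
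In rows 1 and 2 we have $\theta\le l_2(1+s)^2-l_1<0.03$. In row 3,
\[
 \theta\le0.18\,(2.64+0.82^2\cdot0.69)-0.335<0.23 .
\]
Since $D(h)\ge1+0.68h$, the stated upper bound follows. \qed

\end{document}
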